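\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{}[section]
\newcommand{\claim}[2]{\begin{equation}\label{#1}\parbox{0.85\textwidth}{\em #2}\end{equation}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Simplicial cliques are necessary for free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spin model whose frustration graph is connected, claw-free and has a simplicial clique is known to be solvable by free fermions. We prove the converse for all connected twin-free graphs with a stable set of size four. Our only assumption on the form of the solution is that the sum of the squared single-particle energies is a polynomial in the couplings. The proof goes by solving the claw-free models that have no simplicial clique: their energies are described completely by quadratic equations indexed by the integer points of a polygon. We also compute the ground-state energy of the periodic Fendley chain, with arbitrary couplings, in polynomial time.
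\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph with at least one vertex, and $\alpha(G)$ is the largest size of a stable set of $G$. A {\em claw} is an induced copy of $K_{1,3}$. We call a clique $K\neq\emptyset$ {\em simplicial} when no vertex of $K$ has two non-adjacent neighbours outside $K$. Two vertices are {\em twins} if they have the same set of neighbours (so twins are non-adjacent).

A {\em spin model} on $G$ is a family $(x_v)_{v\in V(G)}$ of Hermitian matrices with $x_v^2=1$, such that $x_u,x_v$ anticommute if $u,v$ are adjacent and commute otherwise, and such that the product of every non-empty set of them has trace zero. Given real {\em couplings} $b=(b_v)$, the {\em Hamiltonian} is $H=H(b)=\sum_v b_vx_v$, and $G$ is its {\em frustration graph}. The normalized trace of $H^j$ depends only on $G$, $b$ and $j$, and is zero for odd $j$. Hence the eigenvalues of $H$ and their relative multiplicities depend only on $G$ and $b$, and the spectrum is symmetric about zero. (If the trace condition is dropped, eigenvalues may be lost, but none are gained.)

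A {\em block} of $H$ is a sequence $(\eps_1,\ldots,\eps_r)$ such that all the sums $\pm\eps_1\pm\cdots\pm\eps_r$ are eigenvalues of $H$. These sums form the spectrum of $r$ free fermions. The {\em norm} of the block is $\sum\eps_j^2$, which is the mean square of its $2^r$ sums.

Which graphs give models that are solved by free fermions? Chapman and Flammia \cite{CF} showed that line graphs do. Extending an example of Fendley \cite{Fendley}, Elman, Chapman and Flammia \cite{ECF} solved the models whose graphs have a simplicial clique and have no claw and no induced even cycle. Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} proved that the simplicial clique is then automatically present. Chapman, Elman and Mann \cite{CEM} unified these results. They proved that if $G$ is connected, claw-free and has a simplicial clique, and the couplings are non-zero, then $H$ is a direct sum of free-fermion Hamiltonians. In each summand, $\prod_j(1+\eps_j^2x)$ is their ``generalized characteristic polynomial'', whose linear coefficient is $\sum b_v^2$. The converse is recorded as unknown by Ruh, Elman and Chapman \cite{REC}:

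\begin{theorem}\label{question}
{\bf Question:} If a model is solvable by free fermions for generic couplings, must its frustration graph be claw-free and have a simplicial clique?
\end{theorem}

Two points need care. First, if $u,v$ are twins then $x_ux_v$ commutes with every $x_w$, and on its eigenspaces $H$ becomes the Hamiltonian of $G\setminus v$ with coupling $b_u\pm b_v$ at $u$. So twins should be deleted. Second, every eigenvalue of every model is a block of length one, so something must be asked of the blocks. We say that $G$ is {\em free} if there is a polynomial $N$ such that $H(b)$ has a block of norm $N(b)$ for all $b$ in some set of positive measure. For instance, the norm is a polynomial whenever the numbers $\pm\eps_j$ are the eigenvalues of a matrix that depends polynomially on $b$. We ask for only one block, of any length, and we assume nothing about fermion operators. Our main theorem is the following.

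\begin{theorem}\label{main}
Let $G$ be a connected graph with no twins and with $\alpha(G)\geq 4$. The following are equivalent.
\begin{enumerate}
\item $G$ is claw-free and has a simplicial clique.
\item For all non-zero couplings, every eigenvalue of $H$ is one of the sums of a block of norm $\sum b_v^2$.
\item $G$ is free.
\end{enumerate}
\end{theorem}

We do not settle the case $\alpha(G)\leq3$, but some hypothesis on $\alpha(G)$ is needed. Let $G$ consist of two $5$-cycles with all edges between them; it has no twins and no simplicial clique. The Hamiltonians of the two cycles anticommute, and so $H^2$ has the eigenvalues $\sum b_v^2\pm\gamma\pm\gamma'$ for some $\gamma,\gamma'$. This gives blocks of length two and norm $\sum b_v^2$. We also remark that \ref{main} does not exclude solutions at finely tuned couplings, as in \cite{REC}, or blocks whose norms are irrational functions of $b$, such as those obtained in \cite{RE} by collapsing homogeneous sets.

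Claws are easy to exclude. The difficulty lies with claw-free graphs that have no simplicial clique, whose models have many conserved quantities \cite{ECF}. We show that they are not free by solving them.

An {\em arc model} of $G$ is a family $(I_v)_{v\in V(G)}$ of closed arcs of a circle, with all ends distinct, such that no arc includes another, no two cover the circle, and distinct $u,v$ are adjacent if and only if $I_u$ meets $I_v$. A set $S\subseteq V(G)$ has {\em type} $(s,k)$ if $|S|=s$ and every point of the circle lies in $k-1$ or $k$ of the arcs of $S$. Thus the sets of type $(s,1)$ are the stable sets of size $s$. The empty set has the two types $(0,0)$ and $(0,1)$, and every other set has at most one. Let $D\subseteq\ZZ^2$ be the set of all types that occur, and for $a\in D$ let
\[
Z_a=\sum_{S\text{ of type }a}\ \prod_{v\in S}b_v^2 .
\]
For $d\in\ZZ^2$, let $\eta(d)=1$ if both coordinates of $d$ are even, and $\eta(d)=-1$ otherwise.

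\begin{theorem}\label{arcs}
Let $G$ have an arc model, and let $b$ be arbitrary real couplings. Consider the equations
\[
\sum_{d\in\ZZ^2}\eta(d)\,q_{c+d}\,q_{c-d}=Z_c\qquad(c\in D),
\]
where $q_{0,0}=q_{0,1}=1$ and $q_a=0$ for $a\notin D$. They have $2^{|D|-2}$ complex solutions, counted with multiplicity, and all of these are real. The list of eigenvalues of $H$ is the list of the values of $q_{1,1}$ at these solutions, each repeated the same number of times.
\end{theorem}

For example, for the complement of the $7$-cycle with all couplings $1$, the equations are
\[
q_{1,1}^2=7+2q_{2,1},\quad q_{2,1}^2=7+2q_{4,2},\quad q_{4,2}^2=7+2q_{1,1}q_{7,3},\quad q_{7,3}^2=1,
\]
and the largest eigenvalue is $1+2\sqrt2$. In Section \ref{structure} we show that if $G$ is connected and claw-free, with $\alpha(G)\geq4$ and with no simplicial clique, then $H$ is a direct sum of Hamiltonians to which \ref{arcs} applies.

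Equations of this kind are not new. Sergeev \cite{Sergeev} found a bilinear equation of the same shape for a lattice of spins related to the Zamolodchikov model. Zheng, Pozsgay and Chen \cite{ZPC} recently reduced the spectra of periodic chains of Fendley's kind to finite polynomial systems, by Yang--Baxter methods. Our commuting operators are a version, at a root of unity, of the dimer Hamiltonians of Goncharov and Kenyon \cite{GK}, and we use their device of switching loops; see also \cite{Izosimov} for the passage between dimers and directed networks. What matters here is that \ref{arcs} holds for every arc model and all couplings, and that {\em every} solution gives an eigenvalue.

This completeness also yields an algorithm, \ref{alg}. It finds the ground-state energy in polynomial time whenever no point lies in four arcs. That includes the periodic Fendley chain, whose graph is the square of a cycle, one of the graphs with no simplicial clique exhibited in \cite{CSSS}.

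\section{A more general model}\label{general}

In this section we state a theorem about a grid on the torus, \ref{grid}, and deduce \ref{arcs} from it. First we need two lemmas.

A finite set $D\subseteq\ZZ^2$ is {\em convex} if it contains every integer point of its convex hull. We identify $\CC^D$ with the functions on $\ZZ^2$ that vanish outside $D$. Define
\[
\Phi(q)_c=\sum_{d\in\ZZ^2}\eta(d)q_{c+d}q_{c-d}.
\]
If $D$ is convex then $\Phi$ restricts to a map $\Phi_D:\CC^D\to\CC^D$.

\begin{theorem}\label{finite}
Let $D$ be convex and let $Z\in\CC^D$.
\begin{enumerate}
\item The equation $\Phi_D(q)=Z$ has $2^{|D|}$ solutions, counted with multiplicity. They vary continuously with $Z$, and for every polynomial $g$ the sum of $g(q)$ over the solutions is a polynomial in $Z$.
\item If $D'\supseteq D$ is convex, then $\Phi_{D'}(q)=Z$ has the same solutions, with their multiplicities multiplied by $2^{|D'|-|D|}$.
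\end{enumerate}
\end{theorem}

\begin{proof}
If $c$ is a vertex of the convex hull of the support of $q$, then $\Phi(q)_c=q_c^2\neq0$. Thus $\Phi_D$ is a homogeneous quadratic map that vanishes only at the origin. It is standard that $\CC[q]$ is then a free module of rank $2^{|D|}$ over the ring generated by the coordinates of $\Phi_D$. The first statement follows, the sum of $g$ being the trace of multiplication by $g$.

The same remark about vertices shows that every solution in $\CC^{D'}$ lies in $\CC^D$. The multiplicity of $q$ in its fibre under $\Phi_{D'}$ is upper semicontinuous in the Zariski topology, and so it equals a constant $\mu$ on a dense Zariski open subset of $\CC^D$. For generic $Z\in\CC^D$ there are $2^{|D|}$ distinct solutions, all in this subset, and so $\mu=2^{|D'|-|D|}$. The statement for all $Z$ follows by continuity. This proves \ref{finite}.
\end{proof}

Given non-negative weights on a family of arcs, the {\em load} of a point is the total weight of the arcs containing it. The next lemma is a familiar rounding argument for cyclic intervals (compare \cite{BOR}).

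\begin{theorem}\label{round}
Let $G$ have an arc model, let $s,k$ be integers, and let $y$ be a non-negative weighting of $V(G)$ with total $s$ and with all loads in $[k-1,k]$. Then $y$ is a convex combination of indicator vectors of sets of type $(s,k)$. In particular, the set of types is convex.
\end{theorem}

\begin{proof}
Number the arcs $1,\ldots,n$ in cyclic order. The load jumps by $y_j$ at an end of the $j$th arc, so $y_j\leq1$. Choose $\rho$ uniformly from $[0,1)$, and let
\[
y_j'=\lfloor\rho+y_1+\cdots+y_j\rfloor-\lfloor\rho+y_1+\cdots+y_{j-1}\rfloor .
\]
Then $y'$ has expectation $y$. Since $s$ is an integer, the sum of $y'$ over a cyclic interval of indices is the floor or the ceiling of the corresponding sum of $y$. The arcs containing a given point form a cyclic interval, and so $y'$ is the indicator vector of a set of type $(s,k)$. This proves \ref{round}.
\end{proof}

Let $m\geq3$. The {\em grid} is the digraph on $(\ZZ/m\ZZ)^2$, drawn on the torus, in which every vertex has one edge going right and one going up. A {\em flow} is the edge set of a union of vertex-disjoint directed cycles, possibly empty. It has {\em type} $(s,k)$ if it has $sm$ vertical and $km$ horizontal edges. The types lie in
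\[
\Delta=\{(s,k)\in\ZZ^2:\ s,k\geq0,\ s+k\leq m\}.
\]
For a flow $F$ and a vertex $v$, let $F(v)$ be $(1,0)$ if $F$ leaves $v$ vertically, $(0,1)$ if $F$ leaves $v$ horizontally, and $(0,0)$ if $F$ misses $v$.

Let $\mathsf X,\mathsf Y$ be two anticommuting Pauli matrices, and let $W(s,k)=i^{-sk}\mathsf X^s\mathsf Y^k$. Writing $(s,k)\times(s',k')=sk'-ks'$, we have $W(a)W(a')=i^{a\times a'}W(a+a')$ and $W(2a)=1$. So every $W(a)$ is Hermitian and squares to $1$. We take one qubit for each vertex of the grid and one more, and for a flow $F$ of type $(s,k)$ we define
\[
x_F=W(k,s)\otimes\bigotimes_vW(F(v)).
\]
We use two properties of these matrices. First, $x_{F_1}\cdots x_{F_r}$ is a scalar if every edge lies in an even number of the flows $F_j$, and has trace zero otherwise. Second, if $F,F'$ have types $a,a'$, then
\begin{equation}\label{product}
x_Fx_{F'}=i^{\omega(F,F')}x_{F+F'},\quad\text{where}\quad
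\omega(F,F')=\sum_vF(v)\times F'(v)-a\times a',
\end{equation}
and where $x_{F+F'}$ denotes a matrix that depends only on the multiset union of $F$ and $F'$.

Given real weights $b_e$ on the edges, write $b^F=\prod_{e\in F}b_e$, and for $a\in\Delta$ let
\[
Q_a=\sum_{F\text{ of type }a}b^Fx_F,\qquad Z_a=\sum_{F\text{ of type }a}(b^F)^2 .
\]

\begin{theorem}\label{grid}
For all real edge weights, the matrices $Q_a$ $(a\in\Delta)$ commute. Their joint eigenvalues are the solutions of $\Phi_\Delta(q)=Z$ with $q_{0,0}=1$, counted with multiplicity, each repeated the same number of times.
\end{theorem}

We prove \ref{grid} in the next section.

\begin{proof}[Proof of \ref{arcs}, assuming \ref{grid}]
Draw the circle horizontally on the torus $\RR^2/\ZZ^2$, and for each arc $[\ell,r]$ draw the straight segment from $(\ell,0)$ to $(r,1)$. No arc includes another, so these segments are disjoint. For large $m$ we can approximate this drawing in the grid. The circle becomes a row $O$. The segment for $v$ becomes a directed path $R_v$, which leaves $O$ vertically at a vertex $\ell_v$, goes once around the torus in the vertical direction, and returns to $O$ at a vertex $r_v$. These paths are pairwise disjoint. Call the union of $O$ and the paths $R_v$ the {\em network}. Give weight $b_v$ to the first edge of $R_v$, weight $1$ to the other edges of the network, and weight $0$ to all remaining edges.

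A flow of type $(s,k)$ in the network uses $s$ of the paths $R_v$, and crosses every vertical line $k$ times. So it uses an edge of $O$ when $k-1$ of the corresponding arcs cover that edge, and otherwise $k$ of them cover it. Conversely, this rule turns a set of type $(s,k)$ into a $0/1$-valued circulation, which is a flow because the network has maximum degree three. Thus the flows of type $a$ in the network correspond to the sets of type $a$, and the two definitions of $Z_a$ agree.

Let $F_v$ be the flow corresponding to $\{v\}$. Then $Q_{0,1}=x_O$ and $Q_{1,1}=\sum b_vx_{F_v}$. We have $\omega(F_v,O)=1-1=0$. For $u\neq v$, the only vertices that can contribute to $\omega(F_u,F_v)$ are $\ell_u$, which contributes $1$ if it is not in $I_v$, and $\ell_v$, which contributes $-1$ if it is not in $I_u$. Both contribute if the two arcs are disjoint, and exactly one does if they meet. By \eqref{product}, $x_{F_u}$ and $x_{F_v}$ anticommute exactly when $u,v$ are adjacent. The flows $O$ and $F_v$ $(v\in V(G))$ are linearly independent modulo $2$. Hence the matrices $x_{F_v}$ restrict to a spin model on $G$ on the eigenspace where $x_O=1$, and its Hamiltonian is $Q_{1,1}$.

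Now apply \ref{grid}, \ref{round} and \ref{finite}. The maps $q\mapsto-q$ and $q_{s,k}\mapsto(-1)^kq_{s,k}$ preserve $\Phi$, so exactly a quarter of the $2^{|D|}$ solutions have $q_{0,0}=q_{0,1}=1$. The solutions are real because the $Q_a$ are Hermitian. This proves \ref{arcs}.
\end{proof}

\section{Flows on the torus}

Here we prove \ref{grid}.

\begin{proof}
Replace each vertex of the grid by a short edge pointing north-east, with the two entering edges attached to its tail and the two leaving edges attached to its head. The resulting digraph is cubic and has the same flows. For two flows $F,F'$, the symmetric difference is now a disjoint union of simple closed curves, which we call {\em loops}. Orient them along $F$ and against $F'$.

Recall that a contractible simple closed curve on the flat torus has rotation number $\pm1$. A non-contractible one has rotation number $0$ and a primitive homology class, and disjoint non-contractible curves have the same class up to sign.

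\claim{rotation}{The sum of the rotation numbers of the loops is $-\omega(F,F')$.}

Consider the components of $F\cap F'$ that are paths. Each begins at a {\em merge} and ends at a {\em split}. Call a merge or split {\em positive} if $F$ uses the vertical edge there, and {\em negative} if $F'$ does. Let $p$ be the number of positive splits minus the number of negative splits, and define $p'$ similarly for merges. Then $p=\sum_vF(v)\times F'(v)$. The flows cross along a common path exactly when its two ends have the same sign, and that sign is the sign of the crossing. So their intersection number is $a\times a'=(p+p')/2$, where $a,a'$ are their types. Thus $\omega(F,F')=(p-p')/2$.

The tangent to a loop passes through the direction north-west anticlockwise at each positive merge, clockwise at each positive split, and nowhere else. It passes through south-east anticlockwise at each negative split, clockwise at each negative merge, and nowhere else. Each of these two signed counts equals the sum of the rotation numbers, which is therefore $(p'-p)/2$. This proves \eqref{rotation}.

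\claim{relations}{The $Q_a$ commute, and $\sum_d\eta(d)Q_{c+d}Q_{c-d}=Z_c$ for every $c\in\Delta$, where $Q_a=0$ for $a\notin\Delta$.}

To {\em switch} a loop is to exchange its edges between $F$ and $F'$. This produces another pair of flows with the same multiset union, and reverses the orientation of the loop. Every pair with that union is obtained by switching some set of loops. Switching a contractible loop preserves both types, and by \eqref{product} and \eqref{rotation} it changes the sign of $x_Fx_{F'}$. So the pairs with a contractible loop cancel, and
\[
Q_aQ_{a'}=\sum b^Fb^{F'}x_{F+F'},
\]
summed over the pairs of types $a,a'$ with no contractible loop. This is symmetric in $a$ and $a'$.

Now fix $c$, and fix a multiset union that occurs in one of the products $Q_{c+d}Q_{c-d}$. Suppose it has $r>0$ loops, all non-contractible, of class $\pm e$ (in the coordinates used for types). Of its $2^r$ pairs, $\binom rj$ have $a-a'=(r-2j)e$. Since $a+a'=2c$ and $e$ is primitive, $r$ is even, and these pairs have $\eta(d)=(-1)^{r/2-j}$. The sum of $\binom rj(-1)^j$ is zero, so this union contributes nothing. What remains are the pairs with $F=F'$, and they contribute $Z_c$. This proves \eqref{relations}.

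\medskip
So every joint eigenvalue is a solution. For the converse, we find weights for which each $Q_a$ is dominated by one term, and these terms are independent.

\claim{leading}{There are real numbers $w_e$ such that for each $a\in\Delta$ there is a unique flow $F_a$ of type $a$ maximizing $\sum_{e\in F}w_e$, and such that the flows $F_a$ with $a\neq(0,0)$ are linearly independent modulo $2$.}

We return to the original grid. Let $(r,c)$ denote the vertex in row $r$ from the top and column $c$ from the left, where $1\leq r,c\leq m$. The {\em seam edges} are those from $(r,m)$ to $(r,1)$ and those from $(1,c)$ to $(m,c)$. A flow of type $(s,k)$ has $k$ horizontal and $s$ vertical seam edges.

For $(s,k)\in\Delta$ and $1\leq j\leq s+k$, define a directed path $P_j$ through $(j,j)$ as follows. If $j\leq k$, it comes to $(j,j)$ along row $j$ from $(j,1)$. Otherwise it comes up from $(m,j-k)$ to row $j$, and then along row $j$. If $j\leq s$, it continues up from $(j,j)$ to $(1,j)$. Otherwise it continues up to row $j-s$, and then along that row to $(j-s,m)$. The vertex set of $P_j$ is the set where
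\[
h(r,c)=\min\big(\max(r,c),\ c+k,\ r+s\big)
\]
equals $j$, so the paths are disjoint. Together with the seam edges in the first $k$ rows and the first $s$ columns, they form a flow $F_{s,k}$ of type $(s,k)$.

For an edge $e$ with tail $(r,c)$, let $w_e=-(r+c)$, and subtract a further $Mr$ if $e$ is a horizontal seam edge and $Mc$ if $e$ is a vertical seam edge. For large $M$, an optimal flow of type $(s,k)$ has the same seam edges as $F_{s,k}$. Every other edge increases $c-r$ by one, so the seam edges of a flow determine how many vertices it has on each diagonal $\{c-r=\text{constant}\}$. Since $h$ increases along each diagonal, $F_{s,k}$ uses the vertices of each diagonal with $r+c$ smallest. Thus an optimal flow also has the same vertices as $F_{s,k}$. Its edges between consecutive diagonals do not cross, and so it equals $F_{s,k}$.

Finally, let $A\subseteq\Delta\setminus\{(0,0)\}$ be non-empty. Choose $(s,k)\in A$ with $j=s+k$ maximum, and subject to that with $k$ maximum. If $k\geq1$, the horizontal edge with head $(j,s+1)$ belongs to $F_{s',k'}$ if and only if $s'+k'\geq j$ and $k'\geq k$. If $k=0$, note that the vertex $(j,j)$ is used by $F_{s',k'}$ if and only if $s'+k'\geq j$. In either case some edge belongs to exactly one of the flows $F_a$ $(a\in A)$. This proves \eqref{leading}.

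\medskip
Let $b_e=\lambda^{w_e}$. Then $Q_a/b^{F_a}\to x_{F_a}$ as $\lambda\to\infty$. The limits with $a\neq(0,0)$ commute, and by \eqref{leading} every non-empty product of them has trace zero. So their $2^{|\Delta|-1}$ joint eigenspaces have equal dimensions. It follows that for a suitably large $\lambda$, and hence for all $b$ in a non-empty open set, every $Q_a$ is invertible, and each of the $2^{|\Delta|-1}$ patterns of signs is taken by the same number of joint eigenvalues.

By \ref{finite} there are only $2^{|\Delta|-1}$ solutions with $q_{0,0}=1$, counted with multiplicity. So for these $b$ there is exactly one with each pattern of signs. Consequently, for every polynomial $g$, the normalized trace of $g(Q)$ equals the average of $g$ over these solutions. Both quantities are polynomials in $b$; for the second, apply \ref{finite} to $(1+q_{0,0})g$. Therefore they agree for all real $b$. Since $g$ is arbitrary, this proves \ref{grid}.
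\end{proof}

\section{Claw-free graphs with no simplicial clique}\label{structure}

Two arcs {\em touch} if they have exactly one common point. A {\em fuzzy arc model} of $G$ is a set of closed arcs, together with a partition of $V(G)$ into non-empty cliques, called {\em classes}, one for each arc, such that
\begin{itemize}
\item no arc includes another, no two cover the circle, and each touches at most one other;
\item two classes have all edges between them if their arcs share more than one point, no edges if their arcs are disjoint, and some but not all edges if their arcs touch.
\end{itemize}

\begin{theorem}\label{cs}
If $G$ is connected and claw-free and $\alpha(G)\geq4$, then $G$ has a simplicial clique or a fuzzy arc model.
\end{theorem}

\begin{proof}
We use the structure theorem of Chudnovsky and Seymour \cite[7.2]{CS}: a connected claw-free graph whose vertex set is not the union of three cliques either admits a non-trivial strip-structure, or is a thickening of an icosahedral, an antiprismatic or a long circular interval trigraph. Thickenings of the first two kinds have no stable set of size four.

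A non-trivial strip-structure provides a partition of $V(G)$ into at least two parts, and a family of cliques $K_h$, with the following properties. Every edge between different parts lies in some $K_h$. No vertex lies in three of the cliques. If $v\in K_h$ lies in the part $Y$, then the neighbours of $v$ in $Y\setminus K_h$ form a clique; and if $v$ also lies in a second clique $K_{h'}$, then they all belong to $K_{h'}$. Since $G$ is connected, some $K_h$ is non-empty, and these properties show that it is simplicial.

A thickening of a long circular interval trigraph is given by some points of a circle and some closed intervals, no two with a common end and no three covering the circle. Each point $p$ is replaced by a clique $X_p$. There are all edges between $X_p$ and $X_{p'}$ if an interval contains both points, and none otherwise. The exception is that there may be some but not all edges when $p,p'$ are the ends of an interval and no other interval contains both. For each $p$, let $p'$ be the last point clockwise from $p$ such that $[p,p']$ lies in an interval, or $p'=p$ if there is none. Give $X_p$ the arc from $p$ to just beyond $p'$, where arcs with the same $p'$ end in the order in which they begin. If $p,p'$ is an exceptional pair, stop exactly at $p'$ instead. This is a fuzzy arc model, which proves \ref{cs}.
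\end{proof}

Let $G$ have a fuzzy arc model. We define an induced subgraph $G'$, the {\em core}. From each class whose arc touches no other, keep one vertex. If the arcs of two classes touch, we may name the classes $A,B$ so that some $w\in B$ has a non-neighbour $a_1$ and a neighbour $a_2$ in $A$; keep $a_1,a_2,w$. Rotating the arc of $a_1$ slightly away from that of $w$, and the arc of $a_2$ slightly towards it, we obtain an arc model of $G'$. A stable set meets each class at most once, and so $\alpha(G')=\alpha(G)$.

The next result is not needed for \ref{main}, but together with \ref{arcs} and \ref{cs} it solves these models sector by sector.

\begin{theorem}\label{fuzzy}
Let $G$ have a fuzzy arc model with core $G'$, and let the couplings be non-zero. Then $H$ is a direct sum of matrices, each with the eigenvalues and relative multiplicities of a Hamiltonian with frustration graph $G'$.
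\end{theorem}

\begin{proof}
For a class $A$ let $H_A=\sum_{v\in A}b_vx_v$; its square is a positive scalar. If $v$ is the only vertex of $G'$ in $A$, let $h_v=H_A$. For $A,B,a_1,a_2,w$ as above, let $y=H_B/\|H_B\|$ and
\[
h_{a_1}=(H_A+yH_Ay)/2,\qquad h_{a_2}=(H_A-yH_Ay)/2 .
\]
These two matrices anticommute. The first commutes with $y$ and the second anticommutes with $y$. Conjugation by $x_v$, for $v\notin A\cup B$, multiplies both by the same sign as it does $H_A$. Thus $H=\sum_{v\in V(G')}h_v$, and the $h_v$ commute or anticommute according to $G'$. In particular every $h_v^2$ commutes with every $h_u$.

Let $\Pi$ be the projection onto a joint eigenspace of the matrices $h_v^2$. It suffices to show that $\Pi\prod_{v\in S}h_v$ has trace zero for each non-empty $S\subseteq V(G')$. If $S$ meets some class in exactly one vertex, then every monomial in the expansion has odd degree in the generators $x_v$ of that class, and so has trace zero. Otherwise $S$ is a union of pairs $\{a_1,a_2\}$, and the product anticommutes with the matrix $y$ of any one of these pairs, which commutes with $\Pi$. This proves \ref{fuzzy}.
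\end{proof}

The absence of a simplicial clique can be seen in the set of types.

\begin{theorem}\label{three}
Let $G$ have a fuzzy arc model, with $\alpha(G)\geq4$ and with no simplicial clique. Then the core has a set of type $(p,3)$ for some $p$.
\end{theorem}

\begin{proof}
In this proof, ``point'' means a point that is not an end of an arc. Every point lies in an arc, since otherwise the class of the first arc after it would be a simplicial clique. Write $1_I$ for the indicator function of $I$.

\claim{points}{There do not exist points $z^-,z,z^+$, distinct or not, such that $1_I(z^-)+1_I(z^+)\leq1_I(z)$ for every arc $I$.}

Suppose they exist. They are distinct, since every point lies in an arc, and we may assume that they are in clockwise order. An arc containing $z^+$ contains $z$ and not $z^-$, and so includes $[z,z^+]$. Since no arc includes another, it follows that no arc begins in $[z,z^+]$. Similarly no arc ends in $[z^-,z]$.

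Let $K$ be the union of the classes whose arcs contain $z$, and let $v\in K$ have the arc $[\ell,r]$. A neighbour of $v$ outside $K$ has an arc that begins in $[z,r]$ or ends in $[\ell,z]$. Those of the first kind form a clique, since their arcs contain the points just after $r$; and similarly so do those of the second kind. But $[\ell,r]$ misses one of $z^-,z^+$, so one of the two kinds does not occur. Thus $K$ is simplicial, a contradiction. This proves \eqref{points}.

\claim{load}{The arcs have a non-negative weighting $y$ whose minimum load is more than half of its maximum load.}

Suppose not. Choose one point between each two consecutive ends of arcs. By the minimax theorem, there are probability measures $\mu,\nu$ on these points such that $\nu(I)\geq2\mu(I)$ for every arc $I$. Identify the circle with $\RR/\ZZ$, and let $g:\RR\to\RR$ be a step function whose jumps are given by $\nu-2\mu$. Then $g(t+1)=g(t)-1$, and $g(r)\geq g(\ell)$ for every arc $[\ell,r]$. For $\rho\in[0,1)$ the function $\lfloor g+\rho\rfloor$ has the same two properties. The sum of its upward jumps in a period, averaged over $\rho$, equals that of $g$, which is at most $1$. So for some $\rho$ its jumps are given by $\delta_z-\delta_{z^-}-\delta_{z^+}$ for some points $z,z^-,z^+$, not necessarily distinct. This contradicts \eqref{points}, and proves \eqref{load}.

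\medskip
After scaling $y$, there is a real number $k>2$ such that all loads lie in $[k-1,k]$. Every arc has an end that it shares with no other arc, so all weights are at most $1$.

We transfer $y$ to the core. For $A,B,a_1,a_2,w$ as in the definition of the core, let $c$ be the load just inside the arc of $A$ at the end where it touches that of $B$. Give $a_1$ the weight $y_1=\min(y_A,c-k+1)$, and give $a_2$ the weight $y_A-y_1$. Near this end the loads are now, in order,
\[
c,\qquad c-y_1,\qquad c-y_1+y_B,\qquad c-y_A+y_B .
\]
The first and fourth are old loads, the second lies in $[k-1,c]$, and the third equals either the fourth or $k-1+y_B$. Near the other end of the arc of $A$, the new load lies between two old loads. So all loads still lie in $[k-1,k]$.

In the network of the core, put the value $y_v$ on each path $R_v$, and put $k$ minus the load on each edge of $O$. This is a circulation with values in $[0,1]$, and so it is a convex combination of $0/1$-valued circulations, that is, of flows. It carries $k>2$ units across each vertical line, so one of these flows has a type $(s,k')$ with $k'\geq3$. If $k'=3$ we are done. Otherwise the triangle with vertices $(0,1),(4,1),(s,k')$ has width $4(k'-3)/(k'-1)>1$ at height $3$, and so contains an integer point $(p,3)$. Its three vertices are types, and hence by \ref{round} so is $(p,3)$. This proves \ref{three}.
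\end{proof}

\section{The proof of the main theorem}

We first show that the right-hand sides in \ref{arcs} can be varied independently.

\begin{theorem}\label{independent}
Let $G$ have an arc model, and let $D^*=D\setminus\{(0,0),(0,1)\}$. The polynomials $Z_a(b)$, for $a\in D^*$, are algebraically independent.
\end{theorem}

\begin{proof}
Choose real weights $w_v$ that are linearly independent over the rationals. Let $S_a$ be the unique heaviest set of type $a$, and let $f(a)$ be its weight. If $c\pm d\in D$ and $d\neq0$, then $S_{c+d}\neq S_{c-d}$. By \ref{round}, the average of their indicator vectors is a convex combination of sets of type $c$, and at least two sets are needed. Hence $f(c+d)+f(c-d)<2f(c)$.

Let $b_v=\lambda^{w_v}$ and $q_a=\lambda^{f(a)}\tilde q_a$. As $\lambda\to\infty$, the equations of \ref{arcs}, divided by $\lambda^{2f(c)}$, tend to $\tilde q_c^{\,2}=1$. By the implicit function theorem, every vector in $\{\pm1\}^{D^*}$ is a limit of solutions $\tilde q$. By \ref{grid}, these solutions are joint eigenvalues of the matrices $\lambda^{-f(a)}Q_a$ on the eigenspace where $x_O=1$. These matrices tend to $x_{F(a)}$, where $F(a)$ is the flow corresponding to $S_a$. So the $x_{F(a)}$ take every pattern of signs on that eigenspace.

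If a non-empty family of the sets $S_a$ $(a\in D^*)$ had sum zero modulo $2$, then the corresponding flows would have sum $\emptyset$ or $O$, and the product of their matrices would be a scalar on that eigenspace. This is impossible. So the sets $S_a$ are linearly independent modulo $2$, and therefore over the rationals. Hence the leading monomials of the $Z_a$ with respect to $w$ are algebraically independent, and so are the $Z_a$. This proves \ref{independent}.
\end{proof}

It is convenient to write the equations one row at a time. Let
\[
T_k(t)=\sum_sq_{s,k}t^s,\qquad Z_k(t)=\sum_sZ_{s,k}t^{2s},
\]
and let $\ev P$ denote the even part of a polynomial $P$. Suppose that $T_0=1$ and that $T_k=0$ for $k\geq4$. Multiplying the equation for $c=(s,k)$ by $t^{2s}$ and summing over $s$, we find that $\Phi(q)=Z$ becomes
\begin{equation}\label{rows}
\begin{aligned}
T_1(it)T_1(-it)&=Z_1+2\ev T_2,\\
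T_2(it)T_2(-it)&=Z_2+2\ev(T_1T_3),\\
T_3(it)T_3(-it)&=Z_3 .
\end{aligned}
\end{equation}
If $T_3=0$, we may solve for $T_2$ first and then choose the signs of the roots of $T_1$ freely. These signs are the fermions. When $T_3\neq0$ they affect $T_2$, and we will show that this destroys the blocks.

We use the following standard fact several times. If $X\subseteq\CC^a\times\CC^{a'}$ is Zariski closed, and on $X$ the second coordinate is bounded whenever the first is, then the projection of $X$ to $\CC^a$ is Zariski closed. Note also that a block with $r$ non-zero terms has at least $r+1$ distinct sums. So, deleting or adding zeros, we may assume that all blocks for a given graph have the same length $r$.

\begin{theorem}\label{notfree}
Let $G$ have an arc model with a set of type $(p,3)$, and let $\alpha(G)\geq4$. Then for some real couplings, $H$ has no block of norm $\sum b_v^2$.
\end{theorem}

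\begin{proof}
Suppose not, and write $\alpha=\alpha(G)$. Let $Z\in\CC^D$ with $Z_{0,0}=Z_{0,1}=1$. An {\em energy} of $Z$ means the value of $q_{1,1}$ at a solution of $\Phi_D(q)=Z$ with $q_{0,0}=q_{0,1}=1$.

\claim{everyZ}{For every such $Z$ there exist $\mu_1,\ldots,\mu_r\in\CC$ with $\sum\mu_j^2=Z_{1,1}$ such that all the sums $\pm\mu_1\pm\cdots\pm\mu_r$ are energies of $Z$.}

By \ref{finite}, the energies are the roots of a monic polynomial whose coefficients are polynomials in $Z$. So the set of $Z$ with the stated property is Zariski closed. By \ref{arcs} it contains $Z(b)$ for all real $b$, and by \ref{independent} these points are Zariski dense. This proves \eqref{everyZ}.

\medskip
Let $\mathcal Y$ be the complex span of the monomials $t^{2s}$ with $(s,2)\in D$, and let $\mathcal U$ be the span of the monomials $t^s$ with $(s,2)\in D$. A polynomial $U\in\mathcal U$ is bounded whenever $U(it)U(-it)$ is. Let $\Sigma$ be the set of the four vectors $\sigma\in\{\pm1\}^\alpha$ with $\sigma_j=1$ for all $j\geq3$. For positive $\eps_1,\ldots,\eps_\alpha$ write
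\[
L_\sigma(t)=\prod_{j=1}^\alpha(1+\sigma_j\eps_jt),\qquad \pi_j=\prod_{l\neq j}(1-\eps_l^2/\eps_j^2).
\]

\claim{firstorder}{Let $Y\in\mathcal Y$, and let $\eps_1,\ldots,\eps_\alpha$ be positive and algebraically independent over the rationals. Then for $\sigma\in\Sigma$ there exist $\theta_\sigma\in\{\pm1\}$ and $U_\sigma\in\mathcal U$ with $U_\sigma(it)U_\sigma(-it)=Y+2\theta_\sigma\ev(t^pL_\sigma)$, such that
\begin{center}$\displaystyle\sum_{\sigma\in\Sigma}\sigma_1\sigma_2\sum_{j=1}^\alpha\frac{\sigma_j\eps_j}{\pi_j}\,(\ev U_\sigma)(i/\eps_j)=0 .$\end{center}}

For $\delta>0$ apply \eqref{everyZ} with
\[
Z_1=\prod_j(1+\eps_j^2t^2),\qquad Z_2=\delta^2Y,\qquad Z_3=\delta^4t^{2p},
\]
and $Z_k=0$ for $k\geq4$. By \ref{finite}, every solution is supported in the convex hull of the support of $Z$, so \eqref{rows} applies. Thus $T_3=\theta\delta^2t^p$ with $\theta=\pm1$. Writing $T_2=\delta U$ and $T_1=\prod_{j=1}^\alpha(1+\lambda_jt)$, we have $q_{1,1}=\sum\lambda_j$ and
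\[
\prod_j(1+\lambda_j^2t^2)=Z_1+2\delta\ev U,\qquad U(it)U(-it)=Y+2\theta\ev(t^pT_1).
\]
Let $\delta\to0$, passing to subsequences as needed. The solutions are bounded, and so by the second equation $U$ is bounded. By the first, we may number the $\lambda_j$ so that $\lambda_j\to\sigma_j\eps_j$ for some $\sigma\in\{\pm1\}^\alpha$. Putting $t=i/\eps_j$ in the first equation gives
\[
1-\lambda_j^2/\eps_j^2=2\delta(\ev U)(i/\eps_j)/\pi_j+o(\delta),
\]
and consequently
\begin{equation}\label{expansion}
q_{1,1}=\sum_j\sigma_j\eps_j-\delta\sum_j\frac{\sigma_j\eps_j}{\pi_j}(\ev U)(i/\eps_j)+o(\delta).
\end{equation}

Each $\mu_l$ is half the difference of two energies, and so it tends to $\sum_jd_{lj}\eps_j$ for some $d_{lj}\in\{0,\pm1\}$. Since the $\eps_j$ are linearly independent over the rationals, for each $j$ every signed sum of $d_{1j},\ldots,d_{rj}$ is $\pm1$. Hence for each $j$ exactly one $d_{lj}$ is non-zero. Since $\sum\mu_l^2=\sum\eps_j^2$, algebraic independence shows that for each $l$ at most one $d_{lj}$ is non-zero. After renumbering and changing signs, we may assume that $\mu_j\to\eps_j$ for $j\leq\alpha$ and $\mu_j\to0$ for $j>\alpha$.

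For $\sigma\in\Sigma$ let $E_\sigma=\sigma_1\mu_1+\sigma_2\mu_2+\mu_3+\cdots+\mu_r$, and choose a solution with this energy. Since $E_\sigma\to\sum\sigma_j\eps_j$, the sign vector of this solution in \eqref{expansion} is $\sigma$. Let $\theta_\sigma$ and $U_\sigma$ be the limits of its $\theta$ and $U$. Now substitute \eqref{expansion} into the identity $\sum_\sigma\sigma_1\sigma_2E_\sigma=0$. The terms of order zero cancel, and dividing by $\delta$ and taking the limit proves \eqref{firstorder}.

\medskip
Let $M(t)=\prod_{j=4}^\alpha(1+jt)$ and $L^\pm(t)=(1-t^2)(1\pm2t)M(t)$.

\claim{residue}{There are signs $\theta^+,\theta^-$ such that for every $Y\in\mathcal Y$ there exist $U^+,U^-\in\mathcal U$ with $U^\pm(it)U^\pm(-it)=Y+2\theta^\pm\ev(t^pL^\pm)$ and $(\ev U^+)(i)=(\ev U^-)(i)$.}

Fix $Y$. In \eqref{firstorder}, let $\eps_3\to1$ and $\eps_j\to j$ for $j\neq3$, along a sequence on which the $\theta_\sigma$ are constant and the $U_\sigma$ converge. Then $\pi_1/\pi_3\to-1$, and $\pi_1/\pi_j\to0$ for $j\neq1,3$. Multiplying the identity in \eqref{firstorder} by $\pi_1$ and taking the limit, we obtain
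\[
\sum_{\sigma\in\Sigma}\sigma_1\sigma_2(\sigma_1-1)(\ev U_\sigma)(i)=0 .
\]
Only the two vectors with $\sigma_1=-1$ contribute, and for them $L_\sigma$ tends to $L^+$ and $L^-$. This gives the assertion with signs that may depend on $Y$. For each of the four choices of signs, the set of $Y$ for which that choice works is Zariski closed. These four sets cover the vector space $\mathcal Y$, so one of them equals $\mathcal Y$. This proves \eqref{residue}.

\medskip
Since $D$ is convex and contains $(p,3)$ and $(s,1)$ for $0\leq s\leq\alpha$, the polynomial $Y=-2\theta^+\ev(t^pL^+)$ belongs to $\mathcal Y$. Apply \eqref{residue} to it. Then $U^+=0$, and
\[
U^-(it)U^-(-it)=2(1-t^2)\ev\Big(t^p\big(\theta^-(1-2t)-\theta^+(1+2t)\big)M(t)\Big).
\]
Here $\theta^-(1-2t)-\theta^+(1+2t)$ is a non-zero monomial. Since $\alpha\geq4$, the even and odd parts of $M$ are both positive at $t=1$. So the right side has a simple zero at $t=1$. Therefore exactly one of $U^-(i)$ and $U^-(-i)$ is zero, and $(\ev U^-)(i)\neq0=(\ev U^+)(i)$, a contradiction. This proves \ref{notfree}.
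\end{proof}

We can now prove \ref{main}.

\begin{proof}
The first statement implies the second by the theorem of \cite{CEM} quoted in the introduction, and the second implies the third. So assume that $G$ is free, with polynomial $N$. The set of complex $b$ for which $H(b)$ has a complex block of length $r$ and norm $N(b)$ is Zariski closed. It includes a real set of positive measure, and so it contains every $b$. For real $b$ the terms of a block are real, being half-differences of eigenvalues. In particular we may set couplings to zero, and thereby pass to induced subgraphs.

\claim{norm}{$N(b)=\sum b_v^2$.}

For real $b$ we have $0\leq N(b)\leq(\sum|b_v|)^2$, and so $N$ is a quadratic form. If $b$ is supported on a clique, then $H^2=\sum b_v^2$. Hence $N(b)=\sum b_v^2+\sum c_{uv}b_ub_v$, where the second sum is over the non-adjacent pairs.

Let $u,v$ be non-adjacent. They are not twins, so we may assume that some $w$ is adjacent to $u$ and not to $v$. Take $b_v=1$ and $b_u^2+b_w^2=1$, and all other couplings zero. The eigenvalues of $H$ are then $0$ and $\pm2$, so the norm of a block of length $r$ has only finitely many possible values. Thus $c_{uv}b_u+c_{vw}b_w$ takes only finitely many values on the unit circle, and so $c_{uv}=0$. This proves \eqref{norm}.

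\claim{claw}{$G$ is claw-free.}

Suppose not. Take couplings $1$ on a claw and $0$ elsewhere. The eigenvalues are $\pm\sqrt2$ and $\pm\sqrt{10}$, and by \eqref{norm} there is a block of norm $4$. It has at most three non-zero terms, since it has at most four distinct sums. If it has three, then they have equal absolute values and the four eigenvalues form an arithmetic progression, which is false. If it has at most two, then its norm is the mean of the squares of two eigenvalues, and so is $2$, $6$ or $10$. This contradiction proves \eqref{claw}.

\medskip
Suppose that $G$ has no simplicial clique. By \eqref{claw} and \ref{cs}, $G$ has a fuzzy arc model. Its core $G'$ has $\alpha(G')\geq4$, and by \ref{three} it has a set of type $(p,3)$. But $G'$ is an induced subgraph of $G$, so by \eqref{norm} its Hamiltonian has a block of norm $\sum b_v^2$ for all real couplings. This contradicts \ref{notfree}, and proves \ref{main}.
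\end{proof}

\section{The algorithm}

The periodic Fendley chain on $n\geq6$ sites has the arc model with arcs $[j,j+5/2]$ on a circle of length $n$. For $n\geq12$ its graph is not free, by \ref{main}. Nevertheless \ref{arcs} lets us compute its ground-state energy efficiently.

\begin{theorem}\label{alg}
The following problem can be solved by a deterministic algorithm.\\
{\bf Input:} An arc model of a graph $G$ with no point in four arcs, rational couplings, and a positive integer $B$.\\
{\bf Output:} The smallest eigenvalue of $H$, with error at most $2^{-B}$.\\
{\bf Running time:} Polynomial in $B$ and the size of the input.
\end{theorem}

\begin{proof}
Delete the vertices with coupling zero, and let $n$ be the number that remain. Every type $(s,k)$ has $k\leq3$, so the equations are \eqref{rows}. For real polynomials, $T\leq T'$ means inequality between corresponding coefficients, and $|T|$ is obtained by taking absolute values of coefficients.

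Let $P$ be a non-zero even polynomial with non-negative coefficients. It has no real zeros except possibly $0$. So there is a unique real polynomial $\mathsf S(P)$, with positive leading coefficient and with no zeros in the open right half-plane, such that $|\mathsf S(P)(it)|^2=P(t)$ for real $t$. Set $\mathsf S(0)=0$.

\claim{dominate}{If $T$ is a real polynomial with $|T(it)|^2\leq P(t)$ for all real $t$, then $|T|\leq\mathsf S(P)$.}

We may assume that $P\neq0$. The rational function $T/\mathsf S(P)$ has modulus at most $1$ on the imaginary axis, and by the maximum principle also in the right half-plane. So for $-1<\kappa<1$, the polynomial $\mathsf S(P)+\kappa T$ has no zeros in the open right half-plane, and is positive on the positive axis. It is therefore a product of linear and quadratic factors with non-negative coefficients. Letting $\kappa\to\pm1$ proves \eqref{dominate}.

\medskip
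Let $\mathcal C$ be the set of polynomials $\sum_{(s,2)\in D}U_st^s$ with every $U_s>0$. It is complete in the metric $\max_s|\log(U_s/U_s')|$. For $U\in\mathcal C$ define
\[
A(U)=\mathsf S(Z_1+2\ev U),\qquad \Psi(U)=\mathsf S\big(Z_2+2\ev(A(U)\mathsf S(Z_3))\big).
\]
Since $D$ is convex, the two arguments of $\mathsf S$ involve the same monomials as $Z_1$ and $Z_2$ respectively. By \eqref{dominate} applied to a monomial, the coefficient of $t^s$ in $\mathsf S(P)$ is at least the square root of the coefficient of $t^{2s}$ in $P$. Hence $\Psi$ maps $\mathcal C$ to itself.

If $\lambda\geq1$ and $U\leq\lambda U'$, then \eqref{dominate} gives $A(U)\leq\lambda^{1/2}A(U')$, and then $\Psi(U)\leq\lambda^{1/4}\Psi(U')$. So $\Psi$ is a contraction with ratio $1/4$. Let $U^*$ be its fixed point.

\claim{top}{The largest eigenvalue of $H$ is the coefficient of $t$ in $A(U^*)$.}

The triple $(A(U^*),U^*,\mathsf S(Z_3))$ solves \eqref{rows}, and $A(U^*)$ has constant term $1$. So this coefficient is an eigenvalue, by \ref{arcs}. Let $(T_1,T_2,T_3)$ be any solution in \ref{arcs}; it is real. Choose $\lambda\geq1$ minimum with $|T_2|\leq\lambda U^*$. Three applications of \eqref{dominate} give
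\[
|T_3|\leq\mathsf S(Z_3),\qquad |T_1|\leq\lambda^{1/2}A(U^*),\qquad |T_2|\leq\lambda^{1/4}U^* .
\]
Hence $\lambda=1$ and $|T_1|\leq A(U^*)$. This proves \eqref{top}.

\medskip
Here is the algorithm. First we compute the numbers $Z_a$. Suppress the vertices of degree two in the network, leaving $2n$ vertices. Give the edge $R_v$ the weight $b_v^2y$ and the other edges weight $1$, and multiply by $z$ the weights of the edges that cross a fixed vertical line. Let $J$ be the weighted adjacency matrix. A flow of type $(s,k)$ consists of $\gcd(s,k)$ cycles, and so
\[
\det(1-J)=\sum\eta(s,k)Z_{s,k}\,y^sz^k .
\]
This can be evaluated by interpolation.

Next we iterate $\Psi$, starting from the member $U_0$ of $\mathcal C$ with all coefficients $1$. The coefficients of $\mathsf S(P)$ have the lower bound noted above, and are at most $2^n\sqrt{P(1)}$, because the Mahler measure of $\mathsf S(P)$ is the square root of that of $P$. So the distance from $U_0$ to $\Psi(U_0)$ is polynomial in the size of the input, and hence so are the distances from $U_0$ to $U^*$ and to all the iterates. Thus polynomially many steps give the required accuracy.

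Each evaluation of $\mathsf S$ is done by approximating the zeros of $P(it)$, which takes polynomial time \cite{Pan}, and selecting those in the left half-plane. The zeros are symmetric about the imaginary axis and only $0$ can lie on it, so the usual root separation bound shows that polynomially many bits suffice for the selection. We round each iterate to polynomially many bits. Since $\Psi$ is a contraction, the accumulated error is at most $4/3$ times the error of one step. Finally we apply $A$ and output the negative of the coefficient of $t$. By \eqref{top} and the symmetry of the spectrum, this proves \ref{alg}.
\end{proof}

When there are types $(s,k)$ with $k\geq4$, the equations of \ref{arcs} lose the monotonicity used above, and we do not know how to pick out the solution that gives the ground state.

\end{document}
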